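\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{hyp}[theo]{Hypothesis}
\theoremstyle{definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\uu}{\bm u}
\newcommand{\vv}{\bm v}
\newcommand{\ww}{\bm w}
\newcommand{\ff}{\bm f}
\newcommand{\bg}{\bm g}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}

\title[Maximal inequalities: the exact pointwise condition]{Maximal inequalities for vector-valued Schr\"odinger operators: the exact pointwise condition}
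\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which restrictions on the values of a matrix potential $V$ guarantee the maximal inequality $\|\Delta\uu\|_1+\|V\uu\|_1\le C\|-\Delta\uu+V\uu\|_1$. It holds for every locally integrable $V$ such that $|V(x)\xi|\le c_\xi\ip{V(x)\xi}{\xi}$ for each vector $\xi$, with no uniformity in $\xi$. For nonnegative symmetric matrices, and more generally for sectorial ones, no weaker restriction suffices. In the symmetric case the condition means that $V=\sum_j w_j\,a_j\otimes a_j$, with finitely many constant vectors $a_j$ and arbitrary weights $w_j\ge0$. The same condition decides in which cones of matrices the $L^p$ theory of reverse H\"older potentials is valid, and for which convex gradient systems the Brezis--Strauss theorem holds. We also give a nonnegative $2\times2$ polynomial potential for which the maximal inequality fails in every $L^p$.
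\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the maximal inequality
\begin{equation}\label{max}
\|\Delta\uu\|_p+\|V\uu\|_p\le C\|-\Delta\uu+V\uu\|_p,\qquad \uu\in C_c^\infty(\R^d,\R^m).
\end{equation}
For a scalar potential $0\le V\in L^1_{\rm loc}(\R^d)$, it holds with $p=1$ without further assumptions \cite{GM,Kato}. It holds with $1<p<\infty$ if $V$ lies in the reverse H\"older class $B_p$ \cite{AB,Shen}. We find the exact restriction on the values of a matrix potential under which these theorems remain true:
\begin{equation}\label{cond}
\text{for each $\xi\in\R^m$ there is $c_\xi>0$ such that }|V(x)\xi|\le c_\xi\ip{V(x)\xi}{\xi}\text{ a.e.}
\end{equation}
The constant $c_\xi$ may be unbounded on the unit sphere. Our results are the following.

\begin{enumerate}[\rm (a)]
\item \emph{Sufficiency.} Condition \eqref{cond} implies \eqref{max} for $p=1$. No symmetry or regularity of $V$ is needed, and $\Delta$ may be replaced by the generator of any contraction semigroup on a scalar $L^1$-space (Theorem \ref{thm:L1}).

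\item \emph{Necessity.} Let $\cS$ be a set of nonnegative symmetric matrices or, more generally, a sectorial set. The $L^1$-inequality holds uniformly for all $\cS$-valued potentials if and only if $\cS$ satisfies the inequalities in \eqref{cond} (Theorem \ref{thm:class}). If $d\ge2$, a single sectorial potential satisfies \eqref{cond} if and only if the $L^1$-inequality for $-\dv(a\nabla)+V$ holds uniformly in the diffusion coefficient $a$ (Theorem \ref{thm:fixed}).

\item \emph{Structure.} A symmetric potential satisfies \eqref{cond} if and only if
\begin{equation}\label{stencil}
V(x)=\sum_{j=1}^n w_j(x)\,a_j\otimes a_j
\end{equation}
for finitely many constant vectors $a_j$ and some functions $w_j\ge0$ (Theorem \ref{thm:class}).

\item \emph{A dichotomy in $L^p$.} Let $\cC$ be a closed convex sectorial cone. If $\cC$ satisfies the inequalities in \eqref{cond}, then \eqref{max} holds for all $\cC$-valued potentials whose quadratic forms lie in $B_p$. Otherwise, there is one smooth $\cC$-valued potential, with quadratic forms uniformly in $B_\infty$, for which \eqref{max} fails for every $p\in[1,\infty]$, even with $\|\uu\|_p$ added to the right-hand side (Theorems \ref{thm:Lp} and \ref{thm:counter}).
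\end{enumerate}
As consequences, we identify the domain of the generator in $L^p$, and we characterize the convex functions $\Phi\in C^2(\R^m)$ for which the $L^1$ theory of Brezis and Strauss \cite{BS} extends to the operator $-\Delta\uu+\nabla\Phi(\uu)$ (Theorems \ref{thm:gen} and \ref{thm:BS}).

For systems, maximal inequalities were obtained in \cite{HLPRS,KLMR} from bounds on the derivatives of $V$. Such results exploit the way $V$ depends on $x$, and they do not conflict with (b). Our starting point is the paper \cite{ALLR} by Addona, Leone, Lorenzi and Rhandi, which allows rough potentials. It treats nonnegative symmetric matrices with nonpositive off-diagonal entries and comparable eigenvalues. The sign condition was removed, and magnetic fields were added, in \cite{ALLOR}. For symmetric matrices, comparability of the eigenvalues is the special case of \eqref{cond} in which $c_\xi$ is bounded on the unit sphere. A uniform angle condition of the same kind is used for semilinear systems in \cite{Kl}.

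Ouhabaz \cite[Section 5]{Ou} points out that the $L^1$-maximal inequality is not known for general nonnegative symmetric potentials. By (b) it is false. By (d), the theorem of Shen also fails in the matrix reverse H\"older classes introduced by Davey and Isralowitz \cite{DI}. Example \ref{exa:poly} shows that both failures already occur for a polynomial.

The proof of (a) replaces the Euclidean norm in Kato's argument by the maximal length of the solutions of $\gamma'=-A(t)\gamma$, where $A(t)$ runs through the values of $V$. The main point is that \eqref{cond} makes this length finite. The link between trajectories of finite length and adapted norms is known for products of finitely many matrices \cite{VEB}. Finiteness of the length for relaxed projections onto finitely many subspaces, the discrete counterpart of the case \eqref{stencil}, is proved in \cite{GT}. The proofs of (b) and (c) pass through the matrix inequality $|A\xi|\le K|(A+B)\xi|$. For matrices of the form \eqref{stencil}, bounds of this kind are known from weighted least squares \cite{FS}; here we prove a converse. For uniformly positive definite matrices, \eqref{stencil} goes back to Motzkin and Wasow \cite{MW}.

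\subsection*{Organization of the paper}
The assumptions are stated in Section \ref{sec:hyp}. The adapted seminorm is built in Section \ref{sec:norm} and applied to the $L^1$-inequality in Section \ref{sec:L1}. Section \ref{sec:nec} contains the converse results and the semilinear theorem. Section \ref{sec:Lp} deals with $p>1$, Section \ref{sec:gen} with semigroups, and Section \ref{sec:exa} with examples.

\subsection*{Notation}
We write $|\cdot|$ for the Euclidean norm and for the corresponding operator norm, and $(a\otimes b)\xi=\ip b\xi a$. A matrix $A$ is \emph{accretive} if $\ip{A\xi}\xi\ge0$ for all $\xi$. We abbreviate $L^p(\R^d,\R^m)$ to $L^p$ and $C_c^\infty(\R^d,\R^m)$ to $C_c^\infty$. Cubes are closed, $\alpha Q$ is the concentric dilate of $Q$, and $\av_Q$ is the mean over $Q$. For $1<q\le\infty$, an almost everywhere positive function $w\in L^q_{\rm loc}(\R^d)$ belongs to $B_q$ if $(\av_Qw^q)^{1/q}\le C\av_Qw$ for all cubes, with the essential supremum on the left if $q=\infty$. Inductions on $m$ start from the trivial case $m=0$.

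\section{Main assumptions}\label{sec:hyp}

We say that a nonempty set $\cS\subset\R^{m\times m}$ is
\begin{itemize}
\item \emph{admissible}, if for each $\xi\in\R^m$ there is $c_\xi\ge1$ such that
\begin{equation}\label{adm}
|A\xi|\le c_\xi\ip{A\xi}\xi,\qquad A\in\cS;
\end{equation}
\item \emph{sectorial}, if its elements are accretive and, for some $M>0$,
\[
|\ip{A\xi}\eta|\le M\ip{A\xi}\xi^{1/2}\ip{A\eta}\eta^{1/2},\qquad A\in\cS,\quad \xi,\eta\in\R^m;
\]
\item \emph{of finite type}, if there are unit vectors $a_1,\dots,a_n$ such that each $A\in\cS$ equals $\sum_jw_j\,a_j\otimes a_j$ for some numbers $w_j\ge0$.
\end{itemize}
Each of these properties passes to finite unions and to the closed convex cone generated by $\cS$. The elements of an admissible set are accretive, and every set of nonnegative symmetric matrices is sectorial. A set of finite type is admissible: take $c_\xi\ge|\ip{a_j}\xi|^{-1}$ for all $j$ with $\ip{a_j}\xi\ne0$.

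\begin{hyp}\label{hyp1}
The function $V:\R^d\to\R^{m\times m}$ is locally integrable and satisfies \eqref{cond}.
\end{hyp}

For fixed $\xi$ and $c_\xi$, \eqref{adm} is a closed condition on $A$. Hence \eqref{cond} says exactly that the essential range $\cS_V$ of $V$ is admissible. If $\cS_V$ is of finite type, then \eqref{stencil} holds with measurable weights, because a finitely generated cone is a finite union of cones with linearly independent generators. These weights are locally integrable, since $\sum_jw_j=\tr V$.

The second assumption involves an exponent $p\in(1,\infty)$ and is used only from Section \ref{sec:Lp} on.

\begin{hyp}\label{hyp2}
For each $\xi\in\R^m$, the function $\ip{V\xi}\xi$ either vanishes almost everywhere or belongs to $B_p$.
\end{hyp}

\section{A seminorm adapted to the potential}\label{sec:norm}

A \emph{trajectory} of $\cS$ is a solution of $\gamma'=-A(t)\gamma$ on a compact interval $[0,T]$, where $A(\cdot)$ is a step function whose values are nonnegative multiples of elements of $\cS$. Set
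\[
N(\xi)=\sup\Big\{\int_0^T|\gamma'|\,dt:\ \gamma\text{ is a trajectory of }\cS,\ \gamma(0)=\xi\Big\},
\qquad \ell(\cS)=\sup_{|\xi|\le1}N(\xi).
\]
If the elements of $\cS$ are accretive, then $|\gamma|$ is nonincreasing.

\begin{lemma}\label{lem:N}
If $\ell(\cS)<\infty$, then $N$ is a seminorm, $N(\xi)\le\ell(\cS)|\xi|$, and
\begin{equation}\label{Nder}
\lim_{t\to0^+}\frac{N(\xi-tA\xi)-N(\xi)}t\le-|A\xi|,\qquad A\in\cS,\quad\xi\in\R^m.
\end{equation}
\end{lemma}

\begin{proof}
For fixed $T$ and $A(\cdot)$, the length of $\gamma$ is a seminorm of $\gamma(0)$, and $N$ is the supremum of these seminorms. The limit in \eqref{Nder} exists by convexity. Following first the flow of $A$ and then an arbitrary trajectory, we get
\[
N(\xi)\ge\int_0^t|Ae^{-sA}\xi|\,ds+N(e^{-tA}\xi).
\]
Since $N$ is Lipschitz and $e^{-tA}\xi=\xi-tA\xi+O(t^2)$, this gives \eqref{Nder}.
\end{proof}

We shall bound $\ell(\cS)$ by removing one direction at a time. For a unit vector $e$, let $P_e$ be the orthogonal projection onto $e^\perp$ and put $A_e=P_eA|_{e^\perp}$. If $\cS$ is admissible, then $\cS_e=\{A_e:A\in\cS\}$ is admissible on $e^\perp$, since $|A_e\zeta|\le|A\zeta|$ and $\ip{A_e\zeta}\zeta=\ip{A\zeta}\zeta$ for $\zeta\in e^\perp$.

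\begin{lemma}\label{lem:split}
Let $\cS$ be admissible, $A\in\cS$, $|e|=1$ and $\xi\in\R^m$. Write $c=c_e$, $\omega=\ip{Ae}e$ and $\zeta=P_e\xi$. Then
\begin{align}
|P_eA\xi-A_e\zeta|&\le c\,\omega|\xi|,\label{s1}\\
|A\xi|&\le2|A_e\zeta|+3c\,\omega|\xi|,\label{s2}\\
\omega&\le2\ip{A\xi}e+8\delta|A_e\zeta|\qquad\text{if }|\xi-e|\le\delta\le1/(8c).\label{s3}
\end{align}
Moreover, there is a finite set $E$ of unit vectors such that
\begin{equation}\label{s4}
|\xi|\min_{e\in E}\ip{Ae}e\le5|A\xi|,\qquad A\in\cS,\quad\xi\in\R^m.
\end{equation}
\end{lemma}

\begin{proof}
Write $\xi=se+\zeta$. Then $P_eA\xi-A_e\zeta=sP_eAe$ and $|Ae|\le c\omega$, which proves \eqref{s1}. The Cauchy--Schwarz inequality for the symmetric part of $A$ gives $|\ip{A\zeta}e+\ip{Ae}\zeta|\le2\omega^{1/2}\ip{A\zeta}\zeta^{1/2}$. Therefore
\begin{equation}\label{CS}
|\ip{A\zeta}e|\le c\,\omega|\zeta|+2\big(\omega|\zeta||A_e\zeta|\big)^{1/2}.
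\end{equation}
The last term is at most $\omega|\zeta|+|A_e\zeta|$. Together with $|A\xi|\le c\omega|s|+|A_e\zeta|+|\ip{A\zeta}e|$, this proves \eqref{s2}.

If $|\xi-e|\le\delta\le1/(8c)$, then $s\ge1-\delta$, $|\zeta|\le\delta$, and the last term in \eqref{CS} is at most $\omega/4+4\delta|A_e\zeta|$. Hence
\[
\ip{A\xi}e=s\omega+\ip{A\zeta}e\ge\Big(\frac34-\delta-c\delta\Big)\omega-4\delta|A_e\zeta|\ge\frac\omega2-4\delta|A_e\zeta|,
\]
which is \eqref{s3}.

Finally, let $|\xi|=1$ and $|\xi-e|<1/(16c)$. By \eqref{s3} and \eqref{s1}, $\omega\le2|A\xi|+\frac12(|A\xi|+\omega)$, that is, $\omega\le5|A\xi|$. Finitely many of the balls $B(e,1/(16c_e))$ cover the unit sphere, and \eqref{s4} follows.
\end{proof}

\begin{theo}\label{thm:length}
If $\cS$ is admissible, then $\ell(\cS)<\infty$.
\end{theo}

\begin{proof}
We use induction on $m$. Fix a unit vector $e$, and put $c=c_e$ and $\ell_e=\max\{1,\ell(\cS_e)\}$, which is finite by the inductive assumption.

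\emph{Step 1: the length near $e$.} Let $0<\eta<\delta\le1/(16c\ell_e)$. Consider a trajectory on $[0,T]$ such that
\[
|\gamma(0)|=1,\qquad|\gamma(0)-e|\le\eta,\qquad|\gamma(t)-e|\le\delta\quad\text{for all }t.
\]
Set $\zeta=P_e\gamma$, $\omega(t)=\ip{A(t)e}e$, and
\[
I=\int_0^T|A_e(t)\zeta|\,dt,\qquad J=\int_0^T\omega\,dt,\qquad\sigma=1-\ip{\gamma(T)}e\in[0,\delta].
\]
By \eqref{s1}, $|\zeta'+A_e(t)\zeta|\le c\omega$. The evolution operator $U(t,s)$ of $-A_e(\cdot)$ satisfies $\int_s^T|A_e(t)U(t,s)z|\,dt\le\ell_e|z|$ for $z\in e^\perp$. So the variation of constants formula gives $I\le\ell_e(\eta+cJ)$. Integrating \eqref{s3}, we find
\[
J\le2\ip{\gamma(0)-\gamma(T)}e+8\delta I\le2\sigma+8\delta I.
\]
As $8\delta c\ell_e\le1/2$, these two bounds yield $I\le2\ell_e(\eta+2c\sigma)$ and $J\le2\sigma+I$. By \eqref{s2},
\begin{equation}\label{loclength}
\int_0^T|\gamma'|\,dt\le2I+3cJ\le C_e(\eta+\sigma),
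\end{equation}
where $C_e\ge1$ depends only on $c$ and $\ell_e$.

\emph{Step 2: leaving the ball decreases the modulus.} Choose
\[
\delta=\delta_e=\min\Big\{\frac1{16c\ell_e},\frac1{2C_e}\Big\},\qquad\eta=\eta_e=\frac{\delta}{4C_e}.
\]
Then the length in \eqref{loclength} is at most $1$. Suppose that $|\gamma(T)-e|=\delta$. The length is then at least $\delta-\eta$, so $C_e\sigma\ge\delta-2C_e\eta=\delta/2$. Hence $\sigma\ge\delta^2$, and
\[
|\gamma(T)|^2=1+\delta^2-2\sigma\le1-\delta^2.
\]

\emph{Step 3: conclusion.} Cover the unit sphere by finitely many balls $B(e,\eta_e)$, and let $\rho<1$ be the largest of the corresponding numbers $(1-\delta_e^2)^{1/2}$. By Step 2 and homogeneity, a nonzero trajectory either has length at most $|\gamma(0)|$, or has an initial arc of length at most $|\gamma(0)|$ which ends at a point of modulus at most $\rho|\gamma(0)|$. In the second case we start again from that point. This happens finitely many times, since $\gamma$ does not vanish on $[0,T]$. Thus $\ell(\cS)\le(1-\rho)^{-1}$.
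\end{proof}

\section{\texorpdfstring{$L^1$}{L1}-maximal inequalities}\label{sec:L1}

In what follows, scalar operators act componentwise on vector-valued functions.

\begin{theo}\label{thm:L1}
Let $(\Omega,\nu)$ be a $\sigma$-finite measure space, and let $-L$ generate a $C_0$-semigroup of contractions on $L^1(\Omega,\nu)$. Let $\cS$ be admissible or, more generally, satisfy $\ell(\cS)<\infty$, and let $V:\Omega\to\cS$ be measurable. Then
\[
\|V\uu\|_1\le\ell(\cS)\|L\uu+V\uu\|_1,\qquad\|L\uu\|_1\le(1+\ell(\cS))\|L\uu+V\uu\|_1
\]
for every $\uu\in D(L)^m$ such that $V\uu$ is integrable.
\end{theo}

\begin{proof}
For $t>0$, the operator $R=(1+tL)^{-1}$ is a contraction on $L^1(\Omega,\nu)$. If $\bg=\sum_j\chi_{E_j}\xi_j$ is an integrable simple function with disjoint sets $E_j$, then
\[
\int N(R\bg)\,d\nu\le\sum_j\|R\chi_{E_j}\|_1N(\xi_j)\le\int N(\bg)\,d\nu.
\]
By density, this holds for every integrable $\bg$. Put $\ff=L\uu+V\uu$. Since $\uu=R(\uu-tV\uu+t\ff)$, we obtain
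\[
0\le\int\frac{N(\uu-tV\uu)-N(\uu)}t\,d\nu+\int N(\ff)\,d\nu.
\]
The first integrand is bounded in modulus by $\ell(\cS)|V\uu|$. Letting $t\to0^+$ and using \eqref{Nder}, we get $\|V\uu\|_1\le\int N(\ff)\,d\nu\le\ell(\cS)\|\ff\|_1$. The second estimate follows from $L\uu=\ff-V\uu$.
\end{proof}

\begin{rem}
The theorem applies to divergence form operators with real measurable coefficients and Dirichlet conditions on any open set, to fractional Laplacians, and to $L=\partial_t-\Delta$ with time-dependent potentials. If $\R^m=\mathbb C^k$ and $\cS$ consists of complex matrices, then $N(z\xi)=|z|N(\xi)$ for $z\in\mathbb C$. The same proof then applies to generators on complex $L^1$-spaces, such as magnetic Laplacians.
\end{rem}

We recall the vector-valued Kato inequality \cite[Lemma 5.1]{ALLR}, whose proof is local: if $\uu$ and $\Delta\uu$ are locally integrable in an open set, then $\Delta|\uu|\ge\chi_{\{\uu\ne0\}}|\uu|^{-1}\ip\uu{\Delta\uu}$ there, in the sense of distributions. Let $V(x)$ be accretive and $\mu>0$, and let $\uu$, $V\uu$ and $\ff=(\mu-\Delta+V)\uu$ be locally integrable. Then
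\begin{equation}\label{kato1}
(\mu-\Delta)|\uu|\le|\ff|.
\end{equation}
If this holds in $\R^d$ and $\uu,\ff\in L^1+L^\infty$, then
\begin{equation}\label{kato2}
|\uu|\le(\mu-\Delta)^{-1}|\ff|,
\end{equation}
because $(\mu-\Delta)^{-1}$ preserves the positivity of tempered distributions.

For $1\le p<\infty$, let $H_p$ denote the operator $-\Delta+V$ with domain
\[
D_p=\{\uu\in L^p:\ \Delta\uu\in L^p,\ V\uu\in L^p\}.
\]
This is a Banach space for the norm $\|\uu\|_p+\|\Delta\uu\|_p+\|V\uu\|_p$.

\begin{prop}\label{prop:res}
Assume Hypothesis \ref{hyp1}. Then \eqref{max} holds with $p=1$. For each $\mu>0$, the operator $\mu+H_1:D_1\to L^1$ is bijective, and its inverse $R_\mu$ satisfies $\|VR_\mu\ff\|_1\le\ell(\cS_V)\|\ff\|_1$.
\end{prop}

\begin{proof}
Theorem \ref{thm:L1} with $L=\mu-\Delta$ gives $\|V\uu\|_1\le\ell(\cS_V)\|(\mu+H_1)\uu\|_1$ for $\uu\in D_1$ and $\mu\ge0$. The case $\mu=0$ yields \eqref{max}. For $\mu>0$, we also have $\mu\|\uu\|_1\le\|(\mu+H_1)\uu\|_1$ by \eqref{kato2}. So $\mu+H_1$ is bounded below on $D_1$, and its range is closed. If $\vv\in L^\infty$ annihilates the range, testing with $C_c^\infty$ gives $(\mu-\Delta+V^T)\vv=0$. Then $\vv=0$, by \eqref{kato2} for $V^T$.
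\end{proof}

\section{Necessity of the condition}\label{sec:nec}

\subsection{Sets of matrices}
We now study the inequality
\begin{equation}\label{L1K}
\|V\uu\|_1\le K\|-\Delta\uu+V\uu\|_1,\qquad\uu\in C_c^\infty.
\end{equation}
Rapidly oscillating potentials will reduce it to the following property of a convex cone $\cC$:
\begin{equation}\label{NC}
|A\xi|\le K|(A+B)\xi|,\qquad A,B\in\cC,\quad\xi\in\R^m.
\end{equation}
The reduction uses the usual corrector of periodic homogenization.

\begin{lemma}\label{lem:osc}
Let $W:\R\to\R^{m\times m}$ be bounded, measurable and $1$-periodic, with mean $\overline W$, and put $W^k(x)=W(kx_1)$ for $k\in\mathbb N$. Let $\xi\in\R^m$ and $\varphi\in C_c^\infty(\R^d)$. There are $\uu_k\in W^{2,\infty}(\R^d,\R^m)$, supported in the support of $\varphi$ and smooth if $W$ is smooth, such that, as $k\to\infty$,
\[
\uu_k\to\varphi\xi\quad\text{and}\quad-\Delta\uu_k+W^k\uu_k\to\varphi\overline W\xi-(\Delta\varphi)\xi\quad\text{in }L^\infty,
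\]
while $\|W^k\uu_k\|_1\to\|\varphi\|_1\int_0^1|W(t)\xi|\,dt$.
\end{lemma}

\begin{proof}
Let $z$ be a $1$-periodic solution of $z''=(W-\overline W)\xi$, and take $\uu_k(x)=\varphi(x)(\xi+k^{-2}z(kx_1))$. Then, in $L^\infty$,
\[
\Delta\uu_k=(\Delta\varphi)\xi+\varphi(W^k-\overline W)\xi+O(k^{-1}),\qquad W^k\uu_k=\varphi W^k\xi+O(k^{-2}).
\]
Finally, $|W^k\xi|$ converges weakly$^*$ to its mean.
\end{proof}

\begin{lemma}\label{lem:compress}
Let $\cC$ be a convex cone of accretive matrices which satisfies \eqref{NC}. Let $A_0\in\cC$, and let $P$ be the orthogonal projection onto $Z=\ker A_0$. Then
\begin{equation}\label{compress}
|A\xi|\le K|P(A+B)\xi|,\qquad A,B\in\cC,\quad\xi\in Z.
\end{equation}
In particular, the closure $\cC_Z$ of $\{PA|_Z:A\in\cC\}$ satisfies \eqref{NC} on $Z$.
\end{lemma}

\begin{proof}
If $A_0z=0$, the nonnegative quadratic form of $A_0+A_0^T$ vanishes at $z$, so $A_0^Tz=0$. Hence the range of $A_0$ is $Z^\perp$. Choose $\eta$ with $A_0\eta=-(I-P)(A+B)\xi$. Then
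\[
(A+B+tA_0)(\xi+t^{-1}\eta)=P(A+B)\xi+t^{-1}(A+B)\eta.
\]
Apply \eqref{NC} to $A$, $B+tA_0$ and $\xi+t^{-1}\eta$, and let $t\to\infty$.
\end{proof}

\begin{prop}\label{prop:rigid}
A closed convex sectorial cone $\cC$ which satisfies \eqref{NC} is admissible. If its elements are symmetric, it is of finite type.
\end{prop}

\begin{proof}
We prove both assertions by induction on $m$. If $A_0\in\cC\setminus\{0\}$, then $\dim Z<m$, and the inductive assumption applies to the cone $\cC_Z$ of Lemma \ref{lem:compress}.

\emph{Step 1: admissibility.} Suppose that \eqref{adm} fails at some $\xi$. Then there are $A_n\in\cC$ with $|A_n|=1$ and $|A_n\xi|>n\ip{A_n\xi}\xi$. A subsequence converges to some $A_0\in\cC\setminus\{0\}$ with $\ip{A_0\xi}\xi=0$. By sectoriality, $\xi\in Z=\ker A_0$. By \eqref{compress} with $B=0$ and the admissibility of $\cC_Z$, there is $c>0$ such that
\[
|A_n\xi|\le K|PA_n\xi|\le Kc\ip{A_n\xi}\xi\qquad\text{for all }n.
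\]
This is a contradiction.

\emph{Step 2: finite type.} Let $\cC$ consist of symmetric matrices. By compactness, it suffices to show that each $A_0\in\cC$ of norm one has a neighbourhood in $\cC$ which is of finite type. Put $Z=\ker A_0$ and $Y=Z^\perp$, and write $A\in\cC$ in blocks with respect to $Y\oplus Z$:
\[
A=\begin{pmatrix}A_{11}&A_{12}\\A_{12}^T&A_{22}\end{pmatrix}.
\]
By \eqref{compress}, $|A_{12}\xi|\le K|A_{22}\xi|$ for $\xi\in Z$. Thus $A_{12}=TA_{22}$ for some $T:Z\to Y$, depending on $A$, with $|T|\le K$. Since $\cC_Z$ is of finite type, $A_{22}=\sum_jw_j\,a_j\otimes a_j$, where $w_j\ge0$ and the unit vectors $a_j\in Z$ do not depend on $A$.

Fix finitely many points $b_k\in Y$ whose convex hull contains $\{y\in Y:|y|\le K\}$. Write $Ta_j=\sum_k\theta_{jk}b_k$ as a convex combination. Comparing blocks, we find
\[
A=\sum_{j,k}w_j\theta_{jk}\,(b_k+a_j)\otimes(b_k+a_j)+\begin{pmatrix}G&0\\0&0\end{pmatrix},
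\qquad G=A_{11}-\sum_{j,k}w_j\theta_{jk}\,b_k\otimes b_k.
\]
As $A\to A_0$, we have $\sum_jw_j=\tr A_{22}\to0$, and so $G\to A_0|_Y$. The operator $A_0|_Y$ is positive definite. In the space of symmetric operators on $Y$, it is therefore an interior point of a simplex with positive definite vertices. For $A$ close to $A_0$, the operator $G$ lies in this simplex. Each vertex is a finite sum of operators $y\otimes y$. These vectors $y$ and the vectors $b_k+a_j$, once normalized, form the required finite family.
\end{proof}

We can now state the classification.

\begin{theo}\label{thm:class}
Let $d\ge1$, let $\cS$ be a sectorial set, and let $\cC$ be the closed convex cone that it generates. The following are equivalent.
\begin{enumerate}[\rm (i)]
\item $\cS$ is admissible.
\item For some $K$, \eqref{L1K} holds for all locally integrable $V:\R^d\to\cS$.
\item For some $K$, \eqref{L1K} holds for all measurable $V:\R^d\to\cS$ with finitely many values.
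\item For some $K$, the cone $\cC$ satisfies \eqref{NC}.
\end{enumerate}
If the elements of $\cS$ are symmetric, these properties are also equivalent to:
\begin{enumerate}[\rm (i)]\setcounter{enumi}{4}
\item $\cS$ is of finite type.
\end{enumerate}
\end{theo}

\begin{proof}
Theorem \ref{thm:L1} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. By Proposition \ref{prop:rigid}, (iv) implies (i) and, in the symmetric case, (v). We saw in Section \ref{sec:hyp} that (v)$\Rightarrow$(i).

It remains to deduce (iv) from (iii). Let $A_1,\dots,A_n\in\cS$, and let $t_i>0$ have sum one. Take a $1$-periodic step function $W$ which equals $A_i$ on a fraction $t_i$ of each period. For bounded $V$, \eqref{L1K} extends by mollification to compactly supported functions in $W^{2,\infty}$. Hence Lemma \ref{lem:osc} gives
\[
\|\varphi\|_1\sum_it_i|A_i\xi|\le K\Big(\|\varphi\|_1\Big|\sum_it_iA_i\xi\Big|+\|\Delta\varphi\|_1|\xi|\Big).
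\]
Replacing $\varphi\ne0$ by $\varphi(\cdot/R)$ and letting $R\to\infty$, we get
\begin{equation}\label{NCsum}
\sum_it_i|A_i\xi|\le K\Big|\sum_it_iA_i\xi\Big|.
\end{equation}
By homogeneity, this holds for all $t_i\ge0$. It implies \eqref{NC} on the convex cone generated by $\cS$, and thus on $\cC$.
\end{proof}

For cones which are accretive but not necessarily sectorial, the criterion in dimension $d\ge3$ is the finiteness of $\ell(\cS)$.

\begin{prop}\label{prop:sharp}
Let $d\ge3$, and let $\cS$ be a set of accretive matrices which is closed under multiplication by nonnegative numbers. Let $K\in[0,\infty]$ be the best constant in \eqref{L1K} over all bounded measurable $V:\R^d\to\cS$. Then $\frac12\ell(\cS)\le K\le\ell(\cS)$. If $\cS$ contains the identity, then $K=\ell(\cS)$.
\end{prop}

\begin{proof}
The upper bound is Theorem \ref{thm:L1}. Assume $K<\infty$. Let $\gamma$ be a trajectory on $[0,T]$, and extend $A(\cdot)$ by zero. For $g\in C_c^\infty(\R,\R^m)$ and $\eps>0$, put
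\[
t=\eps\log|x|,\qquad\uu(x)=|x|^{2-d}g(t),\qquad V(x)=(d-2)\eps|x|^{-2}A(t).
\]
Then $V\uu=(d-2)\eps|x|^{-d}Ag$ and $-\Delta\uu=|x|^{-d}((d-2)\eps g'-\eps^2g'')$. Write \eqref{L1K} in polar coordinates and let $\eps\to0$. This gives $\|Ag\|_{L^1(\R)}\le K\|g'+Ag\|_{L^1(\R)}$. Applying this to mollifications of $\gamma\chi_{[0,T]}$, we obtain
\[
\int_0^T|\gamma'|\,dt\le K(|\gamma(0)|+|\gamma(T)|)\le2K|\gamma(0)|.
\]
If $\cS$ contains the identity, we can first prolong $\gamma$ until $|\gamma(T)|$ is arbitrarily small.
\end{proof}

\subsection{A single potential}
In the scalar case, the constant in the $L^1$-inequality does not depend on the diffusion. For systems, this property characterizes Hypothesis \ref{hyp1}.

\begin{theo}\label{thm:fixed}
Let $d\ge2$, and let $V$ be locally integrable with values in a sectorial set. Then Hypothesis \ref{hyp1} holds if and only if there is $K$ such that
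\begin{equation}\label{diff}
\|V\uu\|_1\le K\|-\dv(a\nabla\uu)+V\uu\|_1,\qquad\uu\in C_c^\infty,
\end{equation}
for every positive $a\in C^\infty(\R^d)$ which is constant outside a compact set.
\end{theo}

\begin{proof}
Hypothesis \ref{hyp1} implies \eqref{diff} by Theorem \ref{thm:L1}. Assume \eqref{diff}.

\emph{Step 1.} Let $D$ be a connected finite union of open balls. We claim that
\begin{equation}\label{sets}
\int_D|V\xi|\,dx\le K\Big|\int_DV\xi\,dx\Big|,\qquad\xi\in\R^m.
\end{equation}
Choose $0\le\rho\in C_c^\infty(\R^d)$ with $\{\rho>0\}=D$, a cut-off function $\varphi$ equal to $1$ near $\overline D$, and $\vv\in C_c^\infty(D,\R^m)$. Use \eqref{diff} with $a=\eps+t\rho$ and $\uu=\varphi\xi+t^{-1}\vv$. Let first $\eps\to0$, then $t\to\infty$, and finally let $\varphi$ decrease to $\chi_{\overline D}$. We obtain
\[
\int_D|V\xi|\,dx\le K\int_D|V\xi-\dv(\rho\nabla\vv)|\,dx.
\]
So \eqref{sets} follows if the functions $\dv(\rho\nabla v)$, $v\in C_c^\infty(D)$, are dense among the elements of $L^1(D)$ with zero mean.

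Let $h\in L^\infty(D)$ annihilate these functions. By elliptic regularity, $h$ is a smooth solution of $\dv(\rho\nabla h)=0$ in $D$. Put $\eta=\vartheta(\rho/\delta)$, where $\vartheta$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. Since $\rho$ is nonnegative with bounded second derivatives, $|\nabla\rho|^2\le C\rho$. Testing the equation with $\eta^2h$ gives
\[
\int_D\rho\eta^2|\nabla h|^2dx\le4\|h\|_\infty^2\int_D\rho|\nabla\eta|^2dx\le C'\big|\{\delta<\rho<2\delta\}\big|.
\]
The right-hand side tends to zero with $\delta$. Hence $h$ is constant, and the Hahn--Banach theorem proves the claim.

\emph{Step 2.} As $d\ge2$, finitely many balls can be joined by chains of balls of arbitrarily small total measure. Thus \eqref{sets} holds for every finite union of balls. Apply it to balls of measure $\eps t_i$, centred at distinct Lebesgue points $x_i$ of $V$. Dividing by $\eps$ and letting $\eps\to0$, we get \eqref{NCsum} with $A_i=V(x_i)$. By Theorem \ref{thm:class}, the values of $V$ at its Lebesgue points form an admissible set.
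\end{proof}

\subsection{Semilinear systems}
For $m=1$, property (ii) below holds for every $\Phi$; this is the theorem of Brezis and Strauss \cite{BS} in the present setting.

\begin{theo}\label{thm:BS}
Let $\Phi\in C^2(\R^m)$ be convex, and let $\beta=\nabla\Phi$ satisfy $\beta(0)=0$. The following are equivalent.
\begin{enumerate}[\rm (i)]
\item The set $\cS=\{D^2\Phi(\xi):\xi\in\R^m\}$ is of finite type.
\item For every $\mu>0$ and $\ff\in L^1$, the system $\mu\uu-\Delta\uu+\beta(\uu)=\ff$ has a unique solution $\uu_{\ff}\in L^1$ with $\beta(\uu_{\ff})\in L^1$, and
\[
\|\beta(\uu_{\ff})-\beta(\uu_{\bg})\|_1\le K\|\ff-\bg\|_1,\qquad\ff,\bg\in L^1,
\]
with $K$ independent of $\mu$.
\end{enumerate}
\end{theo}

\begin{proof}
Assume (i), and let $\cC$ be the closed convex cone generated by $\cS$. If $\uu$ and $\vv$ are solutions with data $\ff$ and $\bg$, then
\[
\beta(\uu)-\beta(\vv)=V(\uu-\vv),\qquad V=\int_0^1D^2\Phi(\vv+s(\uu-\vv))\,ds\in\cC.
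\]
Theorem \ref{thm:L1}, with $L=\mu-\Delta$, gives the estimate in (ii) with $K=\ell(\cC)$. It follows that $\mu\|\uu-\vv\|_1\le(1+K)\|\ff-\bg\|_1$. Hence solutions are unique, and the data for which a solution exists form a closed subset of $L^1$.

It remains to solve the system for $\ff\in L^1\cap L^\infty$. Put $M=\|\ff\|_\infty/\mu$, and let $\tau$ bound $|D^2\Phi|$ on the ball $\{|\xi|\le M\}$. On this ball, the map $\xi\mapsto\tau\xi-\beta(\xi)$ is $\tau$-Lipschitz and vanishes at $0$. Therefore
\[
\uu\mapsto(\mu+\tau-\Delta)^{-1}(\ff+\tau\uu-\beta(\uu))
\]
maps $\{\uu\in L^1:\|\uu\|_\infty\le M\}$ into itself and is a strict contraction for the $L^1$-norm. Its fixed point is a solution.

Conversely, assume (ii). For $\uu,\vv\in C_c^\infty$, the functions $\vv+\eps\uu$ and $\vv$ are solutions with suitable integrable data. In the estimate, let $\mu\to0$, divide by $\eps$ and let $\eps\to0$. This gives \eqref{L1K} for $V=D^2\Phi(\vv)$. By bounded almost everywhere approximation, \eqref{L1K} still holds when $\vv$ is measurable with finitely many values. Theorem \ref{thm:class} now yields (i).
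\end{proof}

\section{The \texorpdfstring{$L^p$}{Lp} estimates}\label{sec:Lp}

As in \cite{AB,ALLR}, we pass from $L^1$ to $L^p$ through a reverse H\"older inequality for local solutions. Here that inequality is obtained by induction on $m$. We use three known facts.

\begin{enumerate}[\rm (F1)]
\item If $w\in B_p$ and $1<p<\infty$, then $w\in B_r$ for some $r>p$ \cite{Ge}. Moreover, $w$ is a Muckenhoupt weight, so $(\av_Qw^{-\tau})^{1/\tau}\le C/\av_Qw$ for all cubes and all small $\tau>0$ \cite[Chapter 9]{Gr}.

\item If $h\ge0$ is subharmonic near $2Q$, then $\|h\|_{L^\infty(Q)}\le C_{d,s}(\av_{2Q}h^s)^{1/s}$ for every $s>0$; see \cite[Section 5]{AB}.

\item Let $T$ be a bounded linear operator on $L^1$, and let $q>1$ and $\alpha_2>\alpha_1>1$. Suppose that $(\av_Q|T\ff|^q)^{1/q}\le C_0\av_{\alpha_1Q}|T\ff|$ for every cube $Q$ and every bounded $\ff$ with compact support outside $\alpha_2Q$. Then $\|T\ff\|_r\le C\|\ff\|_r$ for $1<r<q$ and all bounded, compactly supported $\ff$. The constant $C$ depends only on $d$, $r$, $q$, $\alpha_1$, $\alpha_2$, $C_0$ and the norm of $T$ on $L^1$. This is \cite[Theorem 3.14]{AM}, in the vector-valued form of \cite[Theorem 6.2]{ALLR}.
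\end{enumerate}

\begin{prop}\label{prop:Lp}
Assume Hypotheses \ref{hyp1} and \ref{hyp2}. There is $r_0>p$ such that, for each $r\in(1,r_0)$, the following hold with a constant $C$ independent of $\mu>0$.
\begin{enumerate}[\rm (i)]
\item $\|VR_\mu\ff\|_r\le C\|\ff\|_r$ for $\ff\in L^1\cap L^r$.
\item If $Q$ is a cube, and $\uu$, $V\uu$ and $\ff=(\mu-\Delta+V)\uu$ are integrable near $3^mQ$, then
\[
(\av_Q|V\uu|^r)^{1/r}\le C\big[\av_{3^mQ}|V\uu|+(\av_{3^mQ}|\ff|^r)^{1/r}\big].
\]
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $m$. Let $E$ be the finite set in \eqref{s4} for $\cS_V$. For $e\in E$, put $\omega_e=\ip{Ve}e$ and $V_e=P_eV|_{e^\perp}$. Each $V_e$ satisfies both hypotheses on $e^\perp$. Choose $r_0>p$ such that the proposition holds with $r_0$ for all the $V_e$, and every nonzero $\omega_e$ lies in $B_{r_0}$. Given $Q$, write $Q'=3^{m-1}Q$.

\emph{Step 1.} Let $\uu$ and $V\uu$ be integrable near $2Q'$, with $(\mu-\Delta+V)\uu=0$ there. We show that
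\begin{equation}\label{RH}
(\av_Q|V\uu|^r)^{1/r}\le C\av_{2Q'}|V\uu|,\qquad1<r<r_0.
\end{equation}
By \eqref{kato1}, $|\uu|$ is subharmonic, hence locally bounded. Choose $e\in E$ for which $\sigma=\av_{2Q'}\omega_e$ is smallest. We first prove that
\begin{equation}\label{weak}
\big(\av_{Q'}(\omega_e|\uu|)^r\big)^{1/r}\le C\av_{2Q'}|V\uu|.
\end{equation}
This is trivial if $\sigma=0$. Otherwise, all the weights $\omega_{e'}$, $e'\in E$, belong to $B_{r_0}$. Let $\lambda$ be their pointwise minimum. By (F1), for some fixed $\tau>0$,
\[
\av_{2Q'}\lambda^{-\tau}\le\sum_{e'\in E}\av_{2Q'}\omega_{e'}^{-\tau}\le C\sigma^{-\tau}.
\]
By \eqref{s4}, $\lambda|\uu|\le5|V\uu|$. Now (F2) with $s=\tau/(1+\tau)$ and H\"older's inequality give
\[
\|\uu\|_{L^\infty(Q')}\le C\av_{2Q'}(\lambda|\uu|)\,(\av_{2Q'}\lambda^{-\tau})^{1/\tau}\le C\sigma^{-1}\av_{2Q'}|V\uu|.
\]
Since $(\av_{Q'}\omega_e^r)^{1/r}\le C\sigma$, \eqref{weak} follows.

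The function $\vv=P_e\uu$ solves $(\mu-\Delta+V_e)\vv=\bg$, where $\bg=V_e\vv-P_eV\uu$. By \eqref{s1} and \eqref{s2},
\[
|\bg|\le c_e\omega_e|\uu|,\qquad|V_e\vv|\le|V\uu|+c_e\omega_e|\uu|,\qquad|V\uu|\le2|V_e\vv|+3c_e\omega_e|\uu|.
\]
Property (ii) for $V_e$, combined with these bounds and \eqref{weak}, gives \eqref{RH}.

\emph{Step 2.} By Proposition \ref{prop:res} and \eqref{RH}, we can apply (F3) to $T=VR_\mu$, with $\alpha_1=2\cdot3^{m-1}$, $\alpha_2=3^m$ and any $q\in(r,r_0)$. All constants are independent of $\mu$. This proves (i) for bounded, compactly supported $\ff$. The general case follows by approximation in $L^1\cap L^r$.

\emph{Step 3.} To prove (ii), we may assume that $|\ff|^r$ is integrable on $3^mQ$. Put $\ww=R_\mu(\chi_{3^mQ}\ff)$. By (i), $\av_{3^mQ}|V\ww|^r\le C\av_{3^mQ}|\ff|^r$. The function $\uu-\ww$ solves the homogeneous system near $2Q'$, so it satisfies \eqref{RH}. The triangle inequality yields (ii).
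\end{proof}

\begin{theo}\label{thm:Lp}
Under Hypotheses \ref{hyp1} and \ref{hyp2}, there is $r_0>p$ such that \eqref{max} holds in $L^r$ for every $r\in[1,r_0)$.
\end{theo}

\begin{proof}
The case $r=1$ is contained in Proposition \ref{prop:res}. If $r>1$ and $\uu\in C_c^\infty$, then $\uu=R_\mu(\mu-\Delta+V)\uu$. Proposition \ref{prop:Lp} gives $\|V\uu\|_r\le C\mu\|\uu\|_r+C\|-\Delta\uu+V\uu\|_r$. Let $\mu\to0$, and estimate $\Delta\uu$ by the triangle inequality.
\end{proof}

No reverse H\"older condition on the quadratic forms can make up for a lack of admissibility.

\begin{theo}\label{thm:counter}
Let $d\ge1$, and let $\cC$ be a closed convex sectorial cone which is not admissible. There are a smooth potential $V:\R^d\to\cC$ and functions $\uu_n\in C_c^\infty$, supported in balls of radius one, such that:
\begin{enumerate}[\rm (i)]
\item each function $\ip{V\xi}\xi$ is zero or belongs to $B_\infty$, with a constant depending only on $d$;
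\item $\|\uu_n\|_\infty+\|-\Delta\uu_n+V\uu_n\|_\infty\le1$ and $\|V\uu_n\|_1\to\infty$.
\end{enumerate}
Hence the estimate $\|V\uu\|_p\le C(\|-\Delta\uu+V\uu\|_p+\|\uu\|_p)$ fails on $C_c^\infty$ for every $p\in[1,\infty]$.
\end{theo}

\begin{proof}
\emph{Step 1.} By Theorem \ref{thm:class}, there are $A_n,B_n\in\cC$ and unit vectors $\xi_n$ such that $|A_n\xi_n|>n|(A_n+B_n)\xi_n|$. Put
\[
W_n(t)=(2+\cos2\pi t)A_n+2B_n,\qquad M_n=1+\sum_{j<n}\|W_j\|_\infty.
\]
Multiplying the pairs $(A_n,B_n)$ successively by positive numbers, we may assume that $|A_n\xi_n|=nM_n$. Then $|\overline W_n\xi_n|\le2M_n$, whereas
\[
\int_0^1|W_n\xi_n|\,dt\ge\Big|\int_0^1\cos(2\pi t)W_n\xi_n\,dt\Big|=\frac{nM_n}2.
\]
Fix $0\ne\varphi\in C_c^\infty(B(0,1))$. Lemma \ref{lem:osc} provides $k_n\in\mathbb N$ and smooth functions $\vv_n$, supported in $B(0,1)$, such that $U_n(x)=W_n(k_nx_1)$ satisfies
\[
\|\vv_n\|_\infty\le C,\qquad\|-\Delta\vv_n+U_n\vv_n\|_\infty\le CM_n,\qquad\|U_n\vv_n\|_1\ge nM_n/C.
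\]
Here $C$ depends only on $\varphi$.

\emph{Step 2.} Choose a smooth function $\psi:\R^d\to[0,1]$ which is comparable to $\min\{|x|^2,1\}$ and equals $1$ for $|x|\ge1$. As $R\to\infty$, $\psi(\cdot/R)$ tends to zero locally uniformly, with all its derivatives. Starting from $R_0=0$, we can thus choose integers $R_n>R_{n-1}$ such that $\psi(\cdot/R_n)U_n$ has $C^n$-norm at most $2^{-n}$ on $\{|x|\le R_{n-1}+2\}$. The potential
\[
V(x)=\sum_{n\ge1}\psi(x/R_n)U_n(x)
\]
is smooth and takes values in $\cC$.

On at least half of any cube $Q$ we have $|x|\ge c\sup_{y\in Q}|y|$, with $c>0$ depending only on $d$. Hence $\psi\in B_\infty$. The $B_\infty$-inequality is preserved, with the same constant, by dilations and by sums with nonnegative coefficients. The function $\ip{V\xi}\xi$ lies between $\sum_n\psi(\cdot/R_n)\ip{(A_n+B_n)\xi}\xi$ and three times this sum. This proves (i).

Let $\ww_n$ be the translate of $\vv_n$ by $(R_n+1,0,\dots,0)$. This translation leaves $U_n$ unchanged. On the support of $\ww_n$ we have $R_n\le|x|\le R_n+2$, and so $|V-U_n|\le M_n$. Consequently,
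\[
\|\ww_n\|_\infty+\|-\Delta\ww_n+V\ww_n\|_\infty\le C'M_n,\qquad\|V\ww_n\|_1\ge(n/C-C')M_n.
\]
The functions $\uu_n=\ww_n/(C'M_n)$ satisfy (ii).
\end{proof}

\section{Generation results}\label{sec:gen}

\begin{theo}\label{thm:gen}
Let $1\le p<\infty$. Assume Hypothesis \ref{hyp1} and, if $p>1$, Hypothesis \ref{hyp2}. Then $-H_p$ generates a $C_0$-semigroup of contractions on $L^p$, \eqref{max} holds on $D_p$, and
\begin{equation}\label{dom}
D_p=\{\uu\in L^p:\ V\uu\in L^1_{\rm loc},\ -\Delta\uu+V\uu\in L^p\}.
\end{equation}
If $p>1$, then $D_p=\{\uu\in W^{2,p}(\R^d,\R^m):V\uu\in L^p\}$, and the semigroup is analytic whenever $\cS_V$ is sectorial.
\end{theo}

\begin{proof}
Let $\mu>0$ and $\ff\in L^1\cap L^p$. By \eqref{kato2} and Propositions \ref{prop:res} and \ref{prop:Lp}, the function $\uu=R_\mu\ff$ satisfies
\[
\mu\|\uu\|_p\le\|\ff\|_p,\qquad\|\Delta\uu\|_p+\|V\uu\|_p\le C\|\ff\|_p,
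\]
with $C$ independent of $\mu$. As $D_p$ is complete, the equation $(\mu+H_p)\uu=\ff$ has a solution with these bounds for every $\ff\in L^p$. By \eqref{kato2}, $\mu-\Delta+V$ is injective on the right-hand side of \eqref{dom}, which contains $D_p$. This proves \eqref{dom}. Letting $\mu\to0$ with $\uu$ fixed gives \eqref{max} on $D_p$.

The hypotheses imply that $V$ has entries in $L^p_{\rm loc}(\R^d)$. So $D_p$ contains $C_c^\infty$, and the Hille--Yosida theorem applies. For $p>1$, the Calder\'on--Zygmund inequality gives $D_p\subset W^{2,p}(\R^d,\R^m)$.

Finally, let $p>1$ and let $\cS_V$ be sectorial. For small real $\theta$, the operators $-e^{i\theta}\Delta$ and $e^{i\theta}V$ are accretive in $L^p(\R^d,\mathbb C^m)$. For the first one, see the proof of \cite[Theorem 7.2]{ALLR}. For the second one, sectoriality gives $|\operatorname{Im}\ip{Az}z|\le M\operatorname{Re}\ip{Az}z$ for $z\in\mathbb C^m$. The duality map of $L^p$ is single-valued, so $e^{i\theta}H_p$ is accretive too. Since $1+H_p$ is onto, the semigroup is analytic.
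\end{proof}

By contrast, let $V$ be the potential of Theorem \ref{thm:counter}. By the closed graph theorem, no closed extension in $L^p$ of $(-\Delta+V)|_{C_c^\infty}$ has its domain contained in $\{\uu:V\uu\in L^p\}$.

\section{Examples}\label{sec:exa}

\begin{exa}
Let $V$ be symmetric, locally integrable and diagonally dominant, that is, $v_{ii}\ge\sum_{j\ne i}|v_{ij}|$. With $s_{ij}$ the sign of $v_{ij}$, and $(e_i)$ the standard basis,
\[
V=\sum_i\Big(v_{ii}-\sum_{j\ne i}|v_{ij}|\Big)e_i\otimes e_i+\sum_{i<j}|v_{ij}|\,(e_i+s_{ij}e_j)\otimes(e_i+s_{ij}e_j).
\]
So \eqref{max} holds in $L^1$, with a constant depending only on $m$. This covers all systems of species coupled by symmetric exchange rates, however singular or degenerate. For these systems, the smallest eigenvalue of $V$ vanishes identically.
\end{exa}

\begin{exa}
Let $A_1,\dots,A_n$ be constant accretive matrices such that $\ip{A_j\xi}\xi=0$ implies $A_j\xi=0$. They need not commute or be symmetric. If $w_1,\dots,w_n\in B_p$, then $V=\sum_jw_jA_j$ satisfies Hypotheses \ref{hyp1} and \ref{hyp2}. One may take $w_j=|x-x_j|^{\alpha_j}$, with arbitrary points $x_j\in\R^d$ and exponents $\alpha_j>-d/p$.
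\end{exa}

\begin{exa}
Let $m\ge2$ and $\kappa\ge1$. Let $\cS$ be the cone of nonnegative symmetric matrices whose largest eigenvalue is at most $\kappa$ times the smallest one, as in \cite{ALLOR}. By the Kantorovich inequality, the best constant in $|A\xi||\xi|\le c\ip{A\xi}\xi$ on $\cS$ is $c=(1+\kappa)/(2\sqrt\kappa)$. Along a trajectory, $|\gamma'|\le-c\frac d{dt}|\gamma|$, so $\ell(\cS)\le c$. By rotation invariance, $N=\ell(\cS)|\cdot|$, and \eqref{Nder} gives $\ell(\cS)\ge c$. By Proposition \ref{prop:sharp}, $c$ is the best constant in \eqref{L1K} for this class when $d\ge3$.
\end{exa}

\begin{exa}\label{exa:poly}
The nonnegative symmetric $2\times2$ matrices with nonpositive off-diagonal entries do not form an admissible set: consider $(1,-t)\otimes(1,-t)$ and $\xi=(0,1)$, with $t\to0^+$. In this class there is even a polynomial counterexample. On $\R^2$, let
\[
V(x,y)=y^4\begin{pmatrix}q^2&-q\\-q&1\end{pmatrix},\qquad q=y^2+x^2y^8.
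\]
We show that $\|V\uu\|_p\le C(\|-\Delta\uu+V\uu\|_p+\|\uu\|_p)$ fails for every $p\in[1,\infty]$.

Let $\Omega_n$ be the unit disc centred at $(0,n)$, $n\ge2$. Let $\varphi_n\in C_c^\infty(\Omega_n)$ be translates of a fixed function, equal to $1$ on the concentric disc of radius $1/2$. Put
\[
\theta=1/q=y^{-2}g(xy^3),\qquad g(s)=(1+s^2)^{-1}.
\]
Since $|g^{(k)}|\le C_kg$, on $\Omega_n$ we have
\[
\theta\le Cn^{-2},\qquad|\partial^\alpha\theta|\le C_\alpha n^{3|\alpha|}\theta,\qquad|\partial_y^2\theta|\le Cn^4\theta,\qquad\|\theta\|_{L^p(\Omega_n)}\le Cn^{-2-3/p}.
\]
Moreover, $\partial_x^2\theta=y^4g''(xy^3)$. Hence $\|\varphi_n\Delta\theta\|_p\ge cn^{4-3/p}$ for large $n$, with $c>0$.

Set $v_n=y^{-4}\theta^2\varphi_n\Delta\theta$ and $\uu_n=(\varphi_n\theta+v_n,\varphi_n)$. As $V=y^4q^2\,(1,-\theta)\otimes(1,-\theta)$, we find $V\uu_n=(\varphi_n\Delta\theta)(1,-\theta)$ and
\[
-\Delta\uu_n+V\uu_n=-\big(2\nabla\varphi_n\cdot\nabla\theta+\theta\Delta\varphi_n+\Delta v_n,\ \Delta\varphi_n+\varphi_n\theta\Delta\theta\big).
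\]
Here $|\Delta v_n|\le Cn^8\theta^3\le Cn^4\theta$ and $|\theta\Delta\theta|\le Cn^4\theta$. Therefore
\[
\|\uu_n\|_p+\|-\Delta\uu_n+V\uu_n\|_p\le C(1+n^{2-3/p}),\qquad\|V\uu_n\|_p\ge cn^{4-3/p},
\]
which proves the assertion. The same functions work for $V+I$, whose smallest eigenvalue is identically $1$. That potential satisfies all the assumptions of \cite{ALLR} except the comparability of the eigenvalues.
\end{exa}

\end{document}
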